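# Medians in graphs with connected medians in subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph has connected medians if, for any non-negative vertex weights, the minimizers of the weighted sum of distances induce a connected subgraph. We prove that in every such graph with $m$ edges, an exact median can be found by a randomized algorithm using $\tilde O(\sqrt m)$ breadth-first searches and $\tilde O(m^{3/2})$ arithmetic operations. The number of searches is optimal up to logarithmic factors. In graphs with $G^2$-connected medians, $\Omega(m)$ searches may be necessary. Nevertheless, we compute a median of a chordal graph in $O(m^{3/2})$ time and a median of a bridged or weakly bridged graph in $\tilde O(m^{11/6})$ time. These results answer algorithmic questions of Bénéteau, Chalopin, Chepoi, and Vaxès.

## 1. Introduction

The *median problem* asks for a point minimizing the weighted sum of distances to a given finite set of points. In normed spaces and CAT(0) spaces this sum is convex, and convexity is what makes its minimization efficient. In a graph with $n$ vertices and $m$ edges, the standard solution is to run a breadth-first search from every vertex, in $O(nm)$ time. It is natural to ask whether a discrete form of convexity always leads to something better.

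The appropriate class was identified by Bandelt and Chepoi [4]. They proved that all median sets of a graph are connected if and only if all local medians are global, and if and only if all median functions are weakly convex. These *graphs with connected medians* include median and weakly median graphs, Helly graphs, and basis graphs of matroids. Bénéteau, Chalopin, Chepoi, and Vaxès [6] extended the characterization to graphs whose median sets are connected in the power $G^p$. They showed that chordal, bridged, and weakly bridged graphs have this property for $p=2$. In their conclusion they suggested that the cases $p=1$ and $p=2$ should allow algorithms faster than $O(nm)$, and they asked this explicitly for chordal graphs.

The fast algorithms known to us concern particular classes. Linear time is achieved for median graphs [5] and for planar bridged triangulations [11]. The closest result is Ducoffe's $\tilde O(m\sqrt n)$ algorithm for Helly graphs [16]. It runs a local search from the best vertex of a random sample, an idea going back to Aldous [2]. Chalopin et al. [8] applied this scheme to the center problem in several other classes. The obstacle to a general result is the improvement step: at a vertex of large degree, testing the neighbors one by one costs as much as solving the problem by brute force. In [16] this step relies on the Helly property.

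### Our results

Our main result (Theorem 10) is that **a median of any graph with connected medians can be computed with $\tilde O(\sqrt m)$ breadth-first searches and $\tilde O(m^{3/2})$ arithmetic operations.** The algorithm is randomized and exact, and it uses no property of the graph other than weak convexity. Together with Seidel's algorithm [19] for dense graphs, it beats $O(nm)$ by a polynomial factor at every density, for polynomially bounded weights.

We then prove two unconditional lower bounds for algorithms that see the graph through degrees and breadth-first searches (Theorem 11). For $p=1$ they need $\Omega(\sqrt m)$ searches, so our bound is nearly optimal. For every $p\ge 2$ they need $\Omega(n)$ searches on graphs with $O(n)$ edges. In this model, therefore, $G^p$-connectedness of medians helps in sparse graphs exactly when $p=1$.

For $p=2$, additional structure does help. We give a deterministic $O(m^{3/2})$ algorithm for chordal graphs (Theorem 14), and show that a smaller exponent would give subcubic triangle detection (Proposition 15). For weakly bridged graphs we obtain time $\tilde O(m^{11/6})$ (Theorem 17).

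The main proof rests on the following observation. By weak convexity, the distance vector of an improving neighbor is bounded from below by a vector in a small subspace, which can be read off from almost any other neighbor. We improve this lower bound in rounds. Each round either discards half of the candidates or halves the gap in the bound. The tools come from randomized linear algebra: Lewis's change of density [18], in the form given by Cohen and Peng [15], and regression from few sampled coordinates (see [9, 14]). Sampled distances were also used to eliminate candidate medians in [3], with a cost depending on the gaps between the candidates. Our bound has no such dependence.

## 2. Definitions

### 2.1. Graphs and median functions

All graphs $G=(V,E)$ are finite, simple, and connected, with $n\ge2$ vertices and $m$ edges. We write $d(u,v)$ for the distance, $N(v)$ for the set of neighbors, and $B_r(v)$ for the ball of radius $r$. For a set $S$, $N[S]$ consists of $S$ and its neighbors. The *interval* $I(u,v)$ is the union of all shortest $(u,v)$-paths, and $I^\circ(u,v)=I(u,v)\setminus\{u,v\}$.

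A *profile* is a non-negative function $\pi$ on $V$. Its *median function* is $F(u)=\sum_x\pi(x)d(u,x)$, and a *median* is a vertex minimizing $F$. The graph has *$G^p$-connected medians* if, for every profile, any two medians are joined by a sequence of medians with consecutive distances at most $p$. For $p=1$ we speak of *connected medians*.

**Proposition 1** ([4] for $p=1$, [6] in general).

1. *If $G$ has $G^p$-connected medians and $v$ minimizes $F$ on $B_p(v)$, then $v$ is a median.*
2. *If $G$ has connected medians and $d(a,b)=2$, then for every profile some $w\in I^\circ(a,b)$ satisfies $2F(w)\le F(a)+F(b)$.*
3. *Suppose that whenever $p+1\le d(u,v)\le2p$, there are $w,w'\in I^\circ(u,v)$, possibly equal, with $d(x,w)+d(x,w')\le d(x,u)+d(x,v)$ for all $x$. Then $G$ has $G^p$-connected medians.*

*Weakly bridged graphs* are the weakly modular graphs with convex balls. They include all bridged graphs, and hence all chordal graphs. We need only the following facts, all of which can be found in [6].

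**Proposition 2.** *A weakly bridged graph has $G^2$-connected medians and satisfies the following.*

1. *If $w\in I(u,v)$, then $d(x,w)\le\max\{d(x,u),d(x,v)\}$ for all $x$. In particular, $N(v)\cap I(v,x)$ is a clique.*
2. *If $d(u,v)=2$, then for every $x$ some $w\in I^\circ(u,v)$ satisfies $2d(x,w)\le d(x,u)+d(x,v)$.*
3. *If all vertices of a clique are at distance $k\ge1$ from $x$, they have a common neighbor at distance $k-1$ from $x$.*

### 2.2. Algorithms

The input profile is integer-valued, with total weight $W\ge1$. We set $\lambda=C\lceil\log_2(nW)\rceil$, where $C$ is a sufficiently large absolute constant. The notation $\tilde O$ hides a fixed power of $\lambda$. *With high probability* means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

A *search* from $x$ returns the vector $d(x,\cdot)$ and takes $O(m)$ time. In particular, it *evaluates* $x$, that is, it gives $F(x)$. In Sections 3 and 4 we count arithmetic operations on real numbers at unit cost, as is customary for least squares. The algorithms of Section 5 use only integers.

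### 2.3. Vectors

For $f\in\mathbb R^V$, let $\Sigma f=\sum_xf(x)$ and $f^-=\max\{-f,0\}$. Thus $\|f\|_1=\Sigma f+2\|f^-\|_1$. Inequalities between vectors are coordinatewise. For a positive vector $\mu$, let $\mu(S)=\sum_{x\in S}\mu(x)$ and
$$\langle f,g\rangle_\mu=\sum_x\frac{f(x)g(x)}{\mu(x)},\qquad \|f\|_\mu=\langle f,f\rangle_\mu^{1/2}.$$
The norm $\|f\|_\mu$ does not increase when $\mu$ increases.

Besides the scalar inequalities of Chernoff, Hoeffding, and Bernstein, we use two known results.

* The *leverage scores* of an $n\times D$ matrix are the diagonal entries of the orthogonal projection onto its column space. All of them can be approximated within a factor of 2 in $\tilde O(nD+D^3)$ operations, with failure probability $e^{-\lambda}$ [13].
* Let $Y_1,\dots,Y_K$ be independent positive semidefinite matrices of order at most $D$, with norm at most $R$ and expectation the identity. Then their average has an eigenvalue below $1/2$ with probability at most $De^{-K/(8R)}$ [20].

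## 3. Finding a vector with negative sum

In this section we solve a problem about vectors, to which the improvement step will be reduced.

We are given the profile $\pi$, positive integers $D$ and $h$, and a set $A_0$ of at most $n$ *candidates*. Each candidate $c$ has a vector $s_c\in\mathbb R^V$ with $s_c\ge-\pi$, and a subspace $Z_c\subseteq\mathbb R^V$ with at most $D-1$ generators. These data are accessed by queries. A *row query* returns one vector $s_c$ or one generator of some $Z_c$. A *column query* at $x\in V$ returns $s_c(x)$ for all $c\in A_0$.

A candidate $a$ is a *target* if $\Sigma s_a\le-1$ and if, for all but at most $h$ candidates $b$, there is a vector $\ell_b$ such that
$$\ell_b\in Z_a\cap Z_b,\qquad \ell_b\le s_a+s_b,\qquad \Sigma\ell_b\ge0. \tag{1}$$
The vectors $\ell_b$ are unknown to the algorithm.

**Theorem 3.** *With $\tilde O(D)$ queries and $\tilde O(nD+|A_0|D^2+D^3)$ operations, one can compute a set of at most $\lambda^2h$ candidates which contains any fixed target with probability at least $9/10$.*

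We call an event *likely* if, given the earlier random choices, it fails with probability $O(\lambda^{-2})$. Since $C$ is large, a conjunction of $O(\lambda n)$ events, each failing with probability $e^{-\Omega(\lambda)}$, is likely.

### 3.1. Auxiliary results

The first lemma is a variant of the construction of Lewis weights, and its proof follows the contraction argument of [15].

**Lemma 4.** *Let $Z\subseteq\mathbb R^V$ be a subspace of dimension at most $D$, and let $\mu$ be a positive vector. There is a vector $\nu\ge\mu$ with $\nu(V)\le\mu(V)+1$ such that*
$$|f(x)|\le\sqrt D\,\nu(x)\,\|f\|_\nu\qquad\text{for all }f\in Z,\ x\in V.$$

*Proof.* For positive $\nu$, let $\Phi_\nu(x)=\max\{|f(x)|:f\in Z,\ \|f\|_\nu\le1\}$. If $(e_i)$ is an orthonormal basis of $Z$ for $\langle\cdot,\cdot\rangle_\nu$, then $\Phi_\nu(x)^2=\sum_ie_i(x)^2$. Hence $\sum_x\Phi_\nu(x)^2/\nu(x)\le D$.

The vector $\Phi_\nu$ is nondecreasing in $\nu$, and $\Phi_{t\nu}=\sqrt t\,\Phi_\nu$. Therefore the map
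$$\Psi(\nu)=\max\{\mu,\Phi_\nu/\sqrt D\}$$
is a contraction with ratio $1/2$ for the complete metric $\max_x|\log_2(\nu(x)/\nu'(x))|$ on positive vectors. Its fixed point $\nu$ satisfies $\nu\ge\mu$ and the required inequality. If $\nu(x)>\mu(x)$, then $\nu(x)=\Phi_\nu(x)^2/(D\nu(x))$. The sum of $\nu(x)$ over these coordinates is thus at most 1. ∎

**Lemma 5.** *Given at most $D$ generators of a subspace $U$, one can compute in $\tilde O(nD+D^3)$ operations*

* *a probability vector $\mu$ and a list $J$ of $\lambda D$ coordinates;*
* *a linear map $P:\mathbb R^V\to U$, given by a matrix that sends $f|_J$ to the coefficients of $Pf$ in the generators.*

*For every fixed $r\in\mathbb R^V$, it is likely that $\mu\ge1/(128n)$, that $P$ is the identity on $U$, and that*
$$\|Pr\|_\mu\le\lambda^3\sqrt D\,\|r\|_1,\qquad |Pr(x)|\le\lambda^3D\,\mu(x)\,\|r\|_1\quad(x\in V).$$

*Proof.* Let $\nu^*$ be the fixed point in Lemma 4 for the subspace $U$ and the constant vector $1/n$. Then $\nu^*\ge1/n$ and $1\le\nu^*(V)\le2$.

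The numbers $\Phi_\nu(x)^2/\nu(x)$ are the leverage scores of the matrix whose columns are the generators divided by $\sqrt\nu$. We can therefore compute $\Psi(\nu)$ within a factor of 2. Starting from $1/n$, we reach a vector within a factor of 8 of $\nu^*$ after $\lceil\log_2\log_2(2n)\rceil$ approximate iterations. Its normalization $\mu$ is within a factor of 128 of $\nu^*$. Consequently $\mu\ge1/(128n)$ and, with $C_1=128^{3/2}$,
$$|f(x)|\le C_1\sqrt D\,\mu(x)\|f\|_\mu\qquad(f\in U). \tag{2}$$

Draw $K=\lambda D$ independent coordinates $x_1,\dots,x_K$ from $\mu$. They form the list $J$. Set
$$\langle f,g\rangle_J=\frac1K\sum_j\frac{f(x_j)g(x_j)}{\mu(x_j)^2}.$$
The expectation of this form is $\langle f,g\rangle_\mu$. By (2) and the matrix inequality of Section 2.3 with $R=C_1^2D$, it is likely that $\langle f,f\rangle_J\ge\frac12\|f\|_\mu^2$ for all $f\in U$. Let $P$ be the orthogonal projection onto $U$ for $\langle\cdot,\cdot\rangle_J$. Its matrix is obtained from the normal equations in $O(KD^2)$ operations.

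For $f=Pr$, inequality (2) gives
$$\tfrac12\|f\|_\mu^2\le\langle f,f\rangle_J=\langle f,r\rangle_J\le C_1\sqrt D\,\|f\|_\mu\cdot\frac1K\sum_j\frac{|r(x_j)|}{\mu(x_j)}.$$
The last average has expectation $\|r\|_1$, so it is likely to be at most $\lambda^2\|r\|_1$. Then $\|f\|_\mu\le2C_1\lambda^2\sqrt D\|r\|_1$. Both bounds follow, using (2) and $\lambda\ge2C_1^2$. ∎

### 3.2. The algorithm

Set $M=\lambda^8D$ and $T=\lambda^{10}D$. The algorithm maintains a set $A$ of candidates, a subspace $U$ with at most $D$ known generators, and a number $\rho$. Initially $A=A_0$, $U=\mathbb R\pi$, and $\rho=W$.

If $|A|\le\lambda^2h$, it returns $A$. Otherwise, if $\rho\le1/2$, it returns the empty set. In the remaining case it performs the following *round* and repeats. Let $n_0$ be the size of $A$ at the start of the round. *The round is interrupted, with $U$ and $\rho$ unchanged, as soon as $|A|\le n_0/2$.*

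**Step 1.** Apply Lemma 5 to $U$. Query the columns in $J$, and compute the coefficients of $Ps_c$ for all $c\in A$. Let $y_c=s_c-Ps_c$ and
$$\xi_c(x)=\frac{y_c(x)}{T\rho\,\mu(x)},\qquad \Lambda_c=\{x:|\xi_c(x)|>1\},\qquad q_c=\sum_x\mu(x)\min\{1,\xi_c(x)^2\}.$$
These objects are not computed in full. Step 2 increases $\mu$ without changing $P$, and $\xi_c,\Lambda_c,q_c$ always refer to the current $\mu$.

**Step 2.** Set $X=V$ and repeat the following pass.

* (a) Draw $\lambda T$ independent coordinates from $\mu/\mu(V)$. Estimate each $q_c$ by the average of $\mu(V)\min\{1,\xi_c(x)^2\}$ over them. Delete from $A$ the candidates whose estimate exceeds $10/T$.
* (b) Perform $\lambda$ independent trials. In each trial, draw independent uniform $c_1,\dots,c_M\in A$ and signs $\sigma_1,\dots,\sigma_M$, and compute the vector $Y=\sum_i\sigma_i\xi_{c_i}$. Keep in $X$ only those $x$ for which $|Y(x)|>1$ in at least $\lambda/5$ trials.
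* (c) If $X=\varnothing$, go to Step 3. Otherwise double $\mu(x)$ for all $x\in X$.

The algorithm gives up if more than $\lambda$ passes are needed.

**Step 3.** Let $\tilde y_c$ be equal to $y_c$ outside $\Lambda_c$ and to 0 on $\Lambda_c$. Let $t_c=Ps_c+\tilde y_c$, so that $t_c=s_c$ outside $\Lambda_c$. Draw $\lambda T$ new coordinates from $\mu/\mu(V)$. Estimate $\Sigma t_c$ by adding the exact value $\Sigma Ps_c$ to the average of $\mu(V)\tilde y_c(x)/\mu(x)$ over them. Delete the candidates whose estimate exceeds $\rho/4$.

**Step 4.** Choose $b\in A$ uniformly at random. Query $s_b$ and the generators of $Z_b$. Replace $U$ by $Z_b+\mathbb Rt_b$ and $\rho$ by $\rho/2$.

### 3.3. Proof of Theorem 3

Each round halves $|A|$ or $\rho$, so there are at most $\lambda$ rounds. A round makes $\tilde O(D)$ queries. After a column query at $x$, all values $y_c(x)$ are obtained in $O(|A|D)$ operations. In Step 2(b) we first add the $M$ signed rows and then apply $P$ once, which costs $\tilde O(nD+D^2)$ per trial. This gives the stated complexity.

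Fix a target $a$. We show that each round is likely to preserve the following invariant:
$$a\in A,\quad\text{and}\quad s_a=u+r\ \text{ with }\ u\in U,\quad \Sigma r\le\rho-1,\quad \|r^-\|_1\le\rho/16. \tag{I}$$
It holds initially with $u=-\pi$. It implies $-\rho/16\le\rho-1$, and thus $\rho>1/2$. So if (I) is always preserved, the algorithm returns a set containing $a$. The total failure probability is then $O(1/\lambda)\le1/10$, as required.

Consider a round that starts with (I). Then $\|r\|_1\le2\rho$. By Lemma 5, it is likely that $y_a=r-f$, where $f=Pr$ satisfies
$$\|f\|_\mu\le2\lambda^3\sqrt D\,\rho,\qquad |f(x)|\le2\lambda^3D\rho\,\mu(x)\le\tfrac12T\rho\,\mu(x). \tag{3}$$
These inequalities remain true when $\mu$ increases.

**Claim 6.** *It is likely that Step 2 neither deletes $a$ nor gives up, and that on entering Step 3:*

1. *$\mu(V)\le2$;*
2. *$q_c\le20/T$ for all $c\in A$;*
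3. *every $x\in V$ belongs to $\Lambda_c$ for fewer than $n_0/M$ candidates $c\in A$.*

*Proof.* For all reals $\alpha,\beta$ we have $\min\{1,(\alpha-\beta)^2\}\le2|\alpha|+2\beta^2$. Hence, by (3), at all times
$$q_a\le\frac{2\|r\|_1}{T\rho}+\frac{2\|f\|_\mu^2}{T^2\rho^2}\le\frac4T+\frac{8\lambda^6D}{T^2}\le\frac5T.$$

Consider a pass that starts with $\mu(V)\le2$. In (a) we average $\lambda T$ variables with values in $[0,2]$. By Chernoff's inequality, a candidate with $q_c\le5/T$ is kept and a candidate with $q_c>20/T$ is deleted, each with failure probability $e^{-\Omega(\lambda)}$.

In (b), let $\theta(x)$ be the probability that $|Y(x)|>1$ in one trial. Suppose that $x\in\Lambda_c$ for at least a fraction $1/M$ of the candidates in $A$. Then, with probability at least $1-1/e$, some $i$ has $|\xi_{c_i}(x)|>1$. Whatever the other signs are, at least one choice of $\sigma_i$ then gives $|Y(x)|>1$. So in this case $\theta(x)>0.3$.

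For an upper bound, apply the union bound to the terms of absolute value greater than 1, and Chebyshev's inequality to the sum of the other terms. This gives
$$\theta(x)\le M\cdot\mathbb E_{c\in A}\min\{1,\xi_c(x)^2\}.$$

By Hoeffding's inequality, each observed frequency is within $0.1$ of $\theta(x)$, with failure probability $e^{-\Omega(\lambda)}$. Thus every $x$ kept in $X$ has $\theta(x)\ge0.1$, and after (b)
$$\mu(X)\le10M\cdot\mathbb E_{c\in A}\,q_c\le200M/T=200/\lambda^2.$$
By induction, $\mu(V)\le2$ holds during the first $\lambda$ passes. A coordinate that has been doubled $j$ times has mass at least $2^j/(128n)$. So $X$ becomes empty after at most $\log_2(256n)+1\le\lambda$ passes. This proves (1), and (2) follows because the last pass does not change $\mu$.

Finally, when $x$ leaves $X$ we have $\theta(x)<0.3$. At that moment $x$ lies in fewer than $|A|/M\le n_0/M$ of the sets $\Lambda_c$. Afterwards $\mu(x)$ is fixed and $A$ only decreases. This proves (3). ∎

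From the definitions and Claim 6(2), every $c\in A$ satisfies
$$|\tilde y_c(x)|\le T\rho\,\mu(x),\qquad \|\tilde y_c\|_\mu^2\le T^2\rho^2q_c\le20T\rho^2. \tag{4}$$

**Claim 7.** *It is likely that Step 3 keeps $a$ and that every candidate $c$ it keeps has $\Sigma t_c\le\rho/2$.*

*Proof.* By (4), the averaged variables are bounded in absolute value by $2T\rho$ and have second moment at most $40T\rho^2$. Their expectation is $\Sigma\tilde y_c$. By Bernstein's inequality, it is likely that all estimates have error at most $\rho/8$. It remains to show that $\Sigma t_a\le\rho/8$.

Let $x\in\Lambda_a$ with $y_a(x)<0$. By (3), $|f(x)|\le|y_a(x)|/2$. Hence $r(x)=y_a(x)+f(x)\le y_a(x)/2$, that is, $-y_a(x)\le2r^-(x)$. Consequently,
$$\Sigma t_a=\Sigma s_a-\sum_{x\in\Lambda_a}y_a(x)\le2\|r^-\|_1\le\rho/8.\qquad∎$$

If the round is interrupted, these two claims show that (I) is preserved. The next claim treats the remaining case, and it is the only place where (1) is used. Passing from $s_b$ to $t_b$ may destroy the inequality in (1) on the set $\Lambda_b$. The point is that the violation is a vector in a small subspace independent of $b$, and such a vector cannot concentrate on $\Lambda_b$.

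**Claim 8.** *It is likely that* (I) *holds after Step 4.*

*Proof.* In this proof, $U$ and $\rho$ denote the values before the update. The subspace $Z=U+Z_a+\mathbb Rs_a$ has dimension at most $2D$. Apply Lemma 4 to $Z$ and the final vector $\mu$. We obtain $\nu\ge\mu$, independent of $b$, with $\nu(V)\le3$ and
$$|g(x)|\le\sqrt{2D}\,\nu(x)\|g\|_\nu\qquad(g\in Z). \tag{5}$$

The round was not interrupted, so $|A|>n_0/2>\lambda^2h/2$. It is therefore likely that $b$ has a vector $\ell_b$ satisfying (1). By Claim 6(3), each coordinate lies in $\Lambda_b$ with probability at most $2/M$, so $\mathbb E\,\nu(\Lambda_b)\le6/M$. By Markov's inequality, it is likely that
$$\nu(\Lambda_b)\le\lambda^2/M=\lambda^{-6}/D. \tag{6}$$

Set $u'=\ell_b-t_b$ and $r'=s_a-u'$. Then $u'$ belongs to the new subspace $Z_b+\mathbb Rt_b$. By (1) and Claim 7,
$$\Sigma r'=\Sigma s_a-\Sigma\ell_b+\Sigma t_b\le\rho/2-1.$$
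It remains to prove that $\|r'^-\|_1\le\rho/32$.

Let $g=\ell_b-Ps_b-s_a$. Then $g\in Z$ and $r'=\tilde y_b-g$. Outside $\Lambda_b$ we have $r'=s_a+s_b-\ell_b\ge0$, and on $\Lambda_b$ we have $r'=-g$. Setting $\beta=\sum_{x\in\Lambda_b}|g(x)|$, we obtain
$$\|r'^-\|_1\le\beta,\qquad\|r'\|_1\le\rho/2+2\beta.$$
By the Cauchy–Schwarz inequality, $\nu\ge\mu$, and (5),
$$\|g\|_\nu^2=\langle g,\tilde y_b\rangle_\nu-\langle g,r'\rangle_\nu\le\|g\|_\nu\left(\|\tilde y_b\|_\mu+\sqrt{2D}\,\|r'\|_1\right).$$
Summing (5) over $\Lambda_b$, and then using (4) and (6), we get
$$\beta\le\sqrt{2D}\,\nu(\Lambda_b)\|g\|_\nu\le\frac{\sqrt{40DT}\,\rho+2D(\rho/2+2\beta)}{\lambda^6D}\le\frac{8\rho}{\lambda}+\frac\beta2.$$
Hence $\beta\le16\rho/\lambda\le\rho/32$. ∎

This completes the proof of Theorem 3. ∎

## 4. Graphs with connected medians

In this section we prove the main theorem. We then show that its number of searches is nearly optimal, and that the statement fails for $p\ge2$.

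### 4.1. Computing a median

We use the dual form of weak convexity. The same duality underlies the characterization in [4].

**Lemma 9.** *If $G$ has connected medians and $d(a,b)=2$, then there is a probability distribution $\eta$ on $N(a)\cap N(b)$ such that*
$$2\sum_w\eta(w)d(w,x)\le d(a,x)+d(b,x)\qquad\text{for all }x\in V.$$

*Proof.* Consider the matrix with entries $d(a,x)+d(b,x)-2d(w,x)$, with rows $w\in N(a)\cap N(b)$ and columns $x\in V$. By Proposition 1(2), for every distribution on the columns some row has non-negative average. By the minimax theorem, some distribution on the rows gives every column a non-negative average. ∎

**Theorem 10.** *A median of a graph with connected medians can be computed, with high probability, using $\tilde O(\sqrt m)$ searches and $\tilde O(m^{3/2})$ arithmetic operations in total.*

*Proof.* We describe a procedure which, within these bounds, evaluates a median with probability at least $1/2$. We repeat it $O(\log n)$ times and return the best vertex evaluated.

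*Sampling.* Let $k=\lceil\sqrt m\rceil$. Draw $10k$ independent vertices with probabilities proportional to their degrees, and evaluate them. Let $v$ be the best one, and let $L=\{u:F(u)<F(v)\}$.

Order $V$ by nondecreasing $F$, and take the shortest initial segment whose degrees sum to more than $k$. The sample misses it with probability at most $(1-k/(2m))^{10k}\le e^{-5}$. We may thus assume that
$$\sum_{u\in L}\deg(u)\le k,\qquad\text{and hence}\qquad|N[L]|\le2k. \tag{7}$$
If $L$ is empty, then $v$ is a median. Otherwise, by Proposition 1(1), there is a vertex $a\in L\cap N(v)$. By (7), $\deg(a)\le k$.

*Improvement.* For $u\in V$, define
$$s_u(x)=\pi(x)\big(d(u,x)-d(v,x)\big),\qquad\text{so that}\qquad\Sigma s_u=F(u)-F(v).$$
For each power of two $\delta<2k$, apply Theorem 3 with
$$A_0=\{c\in N(v):\delta/2<\deg(c)\le\delta\},\quad Z_c=\operatorname{span}\{s_w:w\in N(c)\},\quad D=\delta+1,\quad h=2k,$$
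and evaluate all returned vertices. We have $s_c\ge-\pi$ because $c$ is adjacent to $v$. A row query is answered by a search. By the symmetry of $d$, so is a column query. Since $|A_0|\le4m/\delta$, $n\le m+1$, and $\delta=O(\sqrt m)$, the cost is $\tilde O(\sqrt m)$ searches and $\tilde O(m^{3/2})$ operations.

We assert that $a$ is a target for the value of $\delta$ with $a\in A_0$. Since $F$ is integer-valued, $\Sigma s_a\le-1$. Let $b\in A_0\setminus N[L]$; by (7), this excludes at most $h$ candidates. The vertices $a$ and $b$ are distinct, nonadjacent, and adjacent to $v$. Take $\eta$ from Lemma 9 and set
$$\ell_b=2\sum_w\eta(w)s_w.$$
Then $\ell_b\in Z_a\cap Z_b$ and $\ell_b\le s_a+s_b$. No neighbor of $b$ lies in $L$, so $\Sigma\ell_b\ge0$. This is (1). Hence $a$ is evaluated with probability at least $9/10$.

*Descent.* Start from the best vertex evaluated so far, which belongs to $L$. Evaluate all its neighbors, move to a better one if it exists, and repeat. The visited vertices are distinct elements of $L$, so by (7) this takes at most $k$ evaluations. (The procedure stops if this number is exceeded.) The last vertex is a median by Proposition 1(1). ∎

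### 4.2. Lower bounds

A *search algorithm* is given $V$, the degrees, and the profile. It learns about the edges only through searches, and its other computations are free. The algorithm of Theorem 10 is of this kind, since a search from $u$ reveals $N(u)$.

**Theorem 11.** *Consider randomized search algorithms that return a median with probability at least $2/3$.*

1. *On graphs with connected medians, they need $\Omega(\sqrt m)$ searches in the worst case.*
2. *For every $p\ge2$, on graphs with $G^p$-connected medians and $O(n)$ edges, they need $\Omega(n)$ searches in the worst case.*

*Proof.* In each case we construct graphs $G_0,G_1,\dots,G_k$, for $k\ge2$, with the same vertices, degrees, and profile. The vertex set contains $k$ disjoint *blocks*. For $i\ge1$, the unique median of $G_i$ lies in block $i$, and a search from outside block $i$ has the same answer in $G_i$ and $G_0$.

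This suffices. A deterministic algorithm making $q$ searches behaves on $G_i$ as on $G_0$, unless its run on $G_0$ searches from block $i$. So it succeeds for at most $q+1$ values of $i$. Averaging over the random choices gives $q\ge2k/3-1$.

(1) Block $i$ is $\{c_i,c_i',x_i,x_i'\}$, and there are further vertices $x_0,z_0,z_1,z_2$. The vertices $c_i,c_i',z_j$ form a clique, and the other vertices form an independent set. The vertices $x_i$ and $x_i'$, including $x_0$, are adjacent to the two $z_j$ with $j\not\equiv i\pmod 3$. The vertex $x_0$ is also adjacent to all $c_i$, but to no $c_i'$. In $G_0$, all pairs between $\{c_i,c_i':i\ge1\}$ and $\{x_i,x_i':i\ge1\}$ are edges, except the pairs $c_ix_i$ and $c_i'x_i'$. In $G_i$, the two missing edges of block $i$ are $c_ix_i'$ and $c_i'x_i$ instead. The profile is 1 on $x_0,\dots,x_k$ and 0 elsewhere.

These graphs have $\Theta(k^2)$ edges and diameter 2, so the answer to a search is determined by the neighborhood of its source. In $G_i$, the vertex $c_i$ is the only one adjacent to all of $x_0,\dots,x_k$, and it is the unique median.

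We check Proposition 1(3) for $p=1$. For two vertices of the independent set, let $w=w'$ be a common neighbor among the $z_j$. For a vertex $u$ of the independent set and a nonadjacent clique vertex $v$, let $w,w'$ be the two $z_j$ adjacent to $u$. If $x\in\{u,v\}$ or $x$ is in the clique, then $d(x,w)+d(x,w')\le2$. For any other $x$, this sum is at most 4 in the first case and at most 3 in the second. In all cases it is at most $d(x,u)+d(x,v)$.

(2) Block $i$ is $\{a_i,y_i,y_i',b_i,b_i'\}$, and there are further vertices $\alpha,\beta,z_1,z_2,z_3$. Join $\alpha$ to $\beta$, to $z_1$, and to all $a_i,y_i,y_i'$. Join $\beta$ to $z_2,z_3$ and to all $b_i,b_i'$. Join every $a_i$ to $z_1,z_2,z_3$ and $y_i$. In $G_0$, add the edges $y_ib_i$ and $y_i'b_i'$ in every block. In $G_i$, replace these two edges of block $i$ by $y_ib_i'$ and $y_i'b_i$. The profile is 1 on each $b_i'$, $3k+1$ on each $z_j$, and 0 elsewhere.

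Every vertex is adjacent to $\alpha$ or $\beta$, so the diameter is at most 3. If $d(u,v)=3$, then $\alpha,\beta\in I^\circ(u,v)$, and
$$d(x,\alpha)+d(x,\beta)\le3\le d(x,u)+d(x,v)\quad\text{for all }x.$$
By Proposition 1(3), the medians are $G^2$-connected, and hence $G^p$-connected.

The sum of distances to $z_1,z_2,z_3$ is 3 at each $a_j$ and at least 4 elsewhere. So every median is one of the $a_j$. In $G_i$, all distances $d(a_j,b_l')$ equal 3, except $d(a_i,b_i')=2$. Thus $a_i$ is the unique median.

Finally, a path of length at most 2 that starts outside block $i$ and uses a switched edge must start at $\alpha$ or $\beta$. The distances from these two vertices are the same in all the graphs. Since the diameter is at most 3, a search from outside block $i$ has the same answer in $G_i$ and $G_0$. ∎

**Remark 12.** In construction (2), the blocks may be replaced by the incidence graph of two set families, with the $a$'s and $b$'s as sets and the $y$'s as elements. With weight 1 on the second family, the medians are the sets of the first family meeting the most sets of the second. Hence the Hitting Set problem of [1] reduces in linear time to the case $p=2$. A related reduction for radius functions appears in [8]. We do not state this as a conditional time lower bound, since several hypotheses of this type have recently been announced to be false (see [12, 17]).

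## 5. Classes of graphs with $G^2$-connected medians

In this section we treat chordal and weakly bridged graphs. Both algorithms use the outergate technique of [10, 16, 8], which we recall first.

### 5.1. Auxiliary results

For $H\subseteq V$ and $x\in V$, let $P_x$ be the set of vertices of $H$ closest to $x$.

**Lemma 13.** *Let $G$ be weakly bridged, and suppose that every $P_x$ is a clique. In $O(m)$ time one can find, for all $x\notin H$, a vertex $x^*\notin H$ with $N(x^*)\cap H=P_x$. In particular, all vertices of a clique can be evaluated in total time $O(m)$.*

*Proof.* Process the vertices by increasing distance to $H$. If $d(x,H)=1$, set $x^*=x$. Otherwise, every neighbor $x'$ of $x$ closer to $H$ has $P_{x'}\subseteq P_x$. By Proposition 2(3), equality holds for at least one of them. Choose $x'$ maximizing $|P_{x'}|$ and set $x^*=(x')^*$.

Let $\pi^*(y)$ be the total weight of the vertices $x$ with $x^*=y$. If $H$ is a clique and $u\in H$, then $F(u)$ equals $\sum_x\pi(x)(d(x,H)+1)$ minus $\pi(u)+\sum_{y\in N(u)\setminus H}\pi^*(y)$. ∎

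### 5.2. Chordal graphs

**Theorem 14.** *A median of a chordal graph with clique number $\kappa$ can be computed deterministically in time $O(\kappa m)$, and hence in time $O(m^{3/2})$.*

*Proof.* Compute a clique tree in $O(m)$ time [7] and root it arbitrarily. Its nodes are the maximal cliques, of total size $O(m)$, and the nodes containing a given vertex form a subtree. For a non-root node $t$, let $S_t$ be its intersection with its parent. Let $V_t$ be the set of vertices occurring only in the subtree rooted at $t$.

Choose a median $u$ whose highest node $t$ is as close to the root as possible. Suppose that $t$ is not the root. Then $u$ is adjacent to all of $S_t$, and no vertex of $S_t$ is a median. If $x\notin V_t$, then $d(x,u)=d(x,S_t)+1$. So $d(x,w)\le d(x,u)$ for all $w\in S_t$, with strict inequality for at least one $w$. Hence
$$0<\sum_{w\in S_t}\big(F(w)-F(u)\big)\le|S_t|\,\pi(V_t)-\big(W-\pi(V_t)\big),$$
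and so $\pi(V_t)>W/\kappa$.

The sets $V_t$ of incomparable nodes are disjoint. Thus the root and the nodes with $\pi(V_t)>W/\kappa$ form a subtree with at most $\kappa$ leaves, and one of its nodes contains a median. It remains to evaluate in $O(m)$ time all vertices of $H=t_1\cup\dots\cup t_\ell$, for a path $t_1,\dots,t_\ell$ of the tree.

The neighborhood of each component of $G-H$ is contained in a single $t_i$. Consequently $H$ is isometric, every $P_x$ is a clique, and $d(x,u)=d(x,H)+d(P_x,u)$ for all $u\in H$. Use the weights $\pi^*$ from Lemma 13, extended by $\pi^*=\pi$ on $H$. Up to a known additive constant,
$$F(u)=\sum_{y\in N[H]}\pi^*(y)\,d(P_y,u)\qquad(u\in H).$$
The sets $P_y$, $y\in N[H]$, have total size $O(m)$. For each $y$, the indices $i$ such that $t_i$ meets $P_y$ form an interval $[l_y,r_y]$.

Let $\varphi(i)=\max\{r_w:w\in t_i\}$, so that $\varphi(i)>i$ for $i<\ell$. The vertices of $H$ within distance $j$ of $P_y$ occur up to index $\varphi^j(r_y)$ and no further. Therefore
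$$d(P_y,u)=1-[u\in P_y]+\#\{j\ge0:\varphi^j(r_y)<l_u\}+(\text{the symmetric count to the left}).$$
The weighted sums of the first two terms are computed for all $u$ in $O(m)$ time. For the third, let $\omega(i)$ be the total weight of those $y$ whose sequence $r_y,\varphi(r_y),\dots$ contains $i$. One sweep, which adds $\omega(i)$ to $\omega(\varphi(i))$ for $i=1,\dots,\ell-1$, gives all these values. The required sum is the prefix sum $\sum_{i<l_u}\omega(i)$. The last term is handled symmetrically. ∎

**Proposition 15.** *Detecting a triangle in a graph with $N$ vertices reduces, in time $O(N^2)$, to computing a median of a chordal graph with $O(N)$ vertices and weights $O(N^2)$.*

*Proof.* Let $\Gamma$ be a graph on $\{1,\dots,N\}$, with $N\ge2$. Take a clique on the vertices $c_i,c_i',y_i,y_i'$, for $1\le i\le N$, and add the following vertices in this order:

* $u_i$, adjacent to all $c_l$ and $c_l'$, to $y_i'$, and to each $y_l$ with $il\in E(\Gamma)$;
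* $z_j$, adjacent to each $y_l$ with $jl\in E(\Gamma)$ and to each $y_i'$ with $ij\notin E(\Gamma)$, including $y_j'$;
* $x_i$, adjacent to $u_i$ and $c_i$, and $x_i'$, adjacent to $u_i$ and $c_i'$.

Each new vertex is attached to a clique, so the graph is chordal. Its diameter is at most 3. Give weight $\deg_\Gamma(i)$ to $u_i$, weight 2 to $z_j$, weight $3(N^2+2N)+1$ to $x_i$ and $x_i'$, and weight 0 to the clique.

The sum of distances to all $x_l,x_l'$ is $4N-2$ at each $u_i$ and at least $4N-1$ elsewhere. So every median is some $u_i$. The $u_i$ are pairwise at distance 2. Moreover, $d(u_i,z_j)=3$ if $ij$ is an edge of $\Gamma$ lying in no triangle, and $d(u_i,z_j)=2$ otherwise. It follows that $F(u_i)$ is a constant minus twice the number of edges at $i$ that lie in triangles. Thus, if $u_i$ is a median, $\Gamma$ has a triangle if and only if it has one through $i$. This is checked in $O(N^2)$ time. ∎

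Consequently, a combinatorial algorithm improving the exponent $3/2$ in Theorem 14 would give truly subcubic combinatorial algorithms for triangle detection and, by [21], for Boolean matrix multiplication.

### 5.3. Weakly bridged graphs

**Lemma 16.** *Let $G$ be weakly bridged, $v\in V$, and $t\ge1$ an integer. In time $\tilde O(tm)$ one can list $O(t)$ random cliques, each of size at most $t$, with the following property. Suppose that $a$ minimizes $F$ on $B_1(v)$ or on $B_2(v)$, that $F(a)<F(v)$, and that all vertices of $Q=N(v)\cap I(v,a)$ have degree at most $t$. Then some listed clique meets $Q$ with probability at least $1/2$.*

*Proof.* Let $X_u=\{x:d(x,u)<d(x,v)\}$ and $Y_u=\{x:d(x,u)>d(x,v)\}$. Let $S_x$ be the clique $N(v)\cap I(v,x)$. Let $X$ be the union of the sets $X_c$ over the neighbors $c$ of $v$ of degree at most $t$; it is computed in $O(m)$ time. For $x\in X$ we have $|S_x|\le t$.

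All vertices below are drawn proportionally to $\pi$, and a draw from a set of weight zero is skipped. First draw $100t$ vertices $x\in X$ and list their cliques $S_x$. Then draw one more $x\in X$. For each $z\in S_x$, draw $x'\in Y_z$ and list the clique $N(z)\cap I(z,x')$, provided its size is at most $t$.

Let $X_Q=\bigcup_{w\in Q}X_w$ and $\gamma=\pi(X_Q)$, and fix $w\in Q$. By Proposition 2(2) and 2(1), $X_a\subseteq X_Q$ and $Y_w\subseteq Y_a$. (Both inclusions are trivial if $a$ is adjacent to $v$.) Since $0>F(a)-F(v)\ge\pi(Y_a)-2\pi(X_a)$, we get
$$\pi(Y_w)<2\gamma,\qquad F(v)-F(a)\le2\gamma.$$

If $\gamma\ge\pi(X)/(100t)$, then with probability at least $1-1/e$ one of the first $100t$ vertices lies in $X_Q$. Its clique $S_x$ meets $Q$.

Now let $\gamma<\pi(X)/(100t)$, and consider the last vertex $x$. With probability at least $0.97$ it lies outside $X_w\cup Y_w$. By Proposition 2(3), $S_x$ then contains a neighbor $z$ of $w$. The common neighbors $z$ of $v$ and $w$ with $\pi(X_z)<\pi(X)/(4t)$ together account for at most a quarter of $\pi(X)$. So, with probability at least $0.72$, the clique $S_x$ contains a neighbor $z$ of $w$ with $\pi(X_z)>25\gamma$. Since
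$$\pi(Y_z)-\pi(X_z)=F(z)-F(v)\ge F(a)-F(v)\ge-2\gamma,$$
we have $\pi(Y_z)>23\gamma$. Hence $x'\notin Y_w$ with probability at least $21/23$. In this case $d(x',w)\le d(x',v)<d(x',z)$. So $w$ belongs to the clique $N(z)\cap I(z,x')$, whose size is at most $\deg(w)\le t$. Finally, $0.72\cdot21/23>1/2$. ∎

**Theorem 17.** *A median of a weakly bridged graph can be computed, with high probability, in time $\tilde O(m^{11/6})$.*

*Proof.* Let $k=\lceil m^{1/6}\rceil$. Every application of Lemma 16 below is repeated $O(\log n)$ times. To *scan* a vertex $w$ means to evaluate $w$, apply Lemma 16 to $w$ with $t=k$, and evaluate the listed cliques by Lemma 13. A scan takes $\tilde O(km)$ time. If some minimizer of $F$ on $B_1(w)$ has degree at most $k$, then with high probability the scan evaluates a minimizer.

Evaluate all vertices of degree greater than $k$, as well as $\tilde O(n/k)$ uniformly random vertices. Scan all vertices of degree greater than $k^2$. This takes $\tilde O(m^2/k)$ time. Let $v$ be the best vertex evaluated, and let $L=\{u:F(u)<F(v)\}$. With high probability $|L|\le k$, all vertices of $L$ have degree at most $k$, and all their neighbors have degree at most $k^2$.

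If $L$ is empty, then $v$ is a median. Otherwise, by Proposition 1(1), a minimizer $a$ of $F$ on $B_2(v)$ lies in $L$. Apply Lemma 16 to $v$ with $t=k^2$, and scan the $\tilde O(k^4)$ listed vertices, in time $\tilde O(k^5m)$. With high probability one of them is a vertex $w\in N(v)\cap I(v,a)$. Since $a\in B_1(w)\subseteq B_2(v)$, the scan of $w$ finds a vertex of $L$.

From this vertex, repeatedly evaluate the ball of radius 2 and move to a better vertex. There are at most $k$ steps, each with $O(k^3)$ evaluations, and the last vertex is a median. The total time is $\tilde O(m^2/k+k^5m)=\tilde O(m^{11/6})$. ∎

## 6. Conclusion

We showed that weak convexity alone gives a subquadratic algorithm for the median problem, and we determined the number of searches needed in graphs with connected medians up to logarithmic factors. The same statement fails for $G^2$-connected medians, although subquadratic algorithms exist for chordal and weakly bridged graphs.

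Several questions remain open. We did not optimize the logarithmic factors in Theorem 10, and we did not analyze the numerical precision needed for its least squares computations. Theorem 11 bounds searches rather than time, so it leaves room for algorithms that use the edge list in other ways. *Can a median of a graph with connected medians be found in nearly linear time?* Our algorithms return one median, and we do not know whether the entire median set can be listed in subquadratic time. Finally, *does Theorem 17 hold with exponent $3/2$, and does it extend to all graphs with convex balls?*
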